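# A Short Proof of the Fixed-Target Asymptotic Theory for Principal Component Estimators of Approximate Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Uematsu and Yamagata proved that principal component (PC) estimators of weak factor models are consistent and asymptotically normal for fixed, PC-normalized parameters. Their proof passes through several data-dependent rotation matrices. We give a proof that uses none. A single explicit approximate eigenvector shows that each estimated factor and loading vector equals its infeasible least squares counterpart up to a second-order remainder. Consistency and asymptotic normality then follow from the Cauchy–Schwarz inequality, with the original rates and rate conditions. The bounds for the $k$th factor involve only its own strength, rather than that of the weakest factor. For the limit law of the common component, we state two conditions that the original proof uses tacitly and show that they cannot be omitted.

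## 1 Introduction

Principal components are the standard estimator of large approximate factor models. Their inferential theory, due to Bai (2003), describes the estimator up to a rotation that depends on the data. Jiang, Uematsu and Yamagata (2023), henceforth JUY, replaced this moving target by a fixed one, while allowing factors of different strengths. This paper gives a short proof of their result.

### 1.1 Factor model and estimator

We observe the $T\times N$ matrix
$$
X=F^*B^{*\prime}+E, \tag{1}
$$
where $F^*$ is $T\times r$, $B^*$ is $N\times r$, $r$ is fixed, and $N,T\to\infty$. The common component is $C^*=F^*B^{*\prime}$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the leading eigenvalues of $T^{-1}C^*C^{*\prime}$, and put $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$. In a weak factor model, $\lambda_k$ has order $N^{\alpha_k}$ with $0<\alpha_k\le1$.

Let $\hat\Lambda=\operatorname{diag}(\hat\lambda_1,\dots,\hat\lambda_r)$ hold the leading eigenvalues of $T^{-1}XX'$, and let $\hat F/\sqrt T$ hold corresponding orthonormal eigenvectors. The loading estimator is $\hat B=T^{-1}X'\hat F$, so that $X\hat B=\hat F\hat\Lambda$. We write $\hat C=\hat F\hat B'$. The estimator obeys the normalization
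$$
T^{-1}F'F=I_r,\qquad B'B\ \text{diagonal with positive non-increasing entries}. \tag{2}
$$
JUY's *pseudo-true parameter* $(F^0,B^0)$ is the factorization of $C^*$ that also obeys (2).

### 1.2 Problem statement: Does the proof need rotations?

JUY's theorems compare $(\hat F,\hat B)$ with $(F^0,B^0)$ directly, but their proofs take two stages. They first expand the estimator around a data-dependent rotation of the target. They then show that the rotation approaches the identity fast enough. The argument uses five rotation matrices, eight lemmas, and a proposition that treats the diagonal and off-diagonal entries of $T^{-1}\hat F'F^0$ separately.

One source of difficulty is the matrix $XX'$. Its perturbation includes the cross term $C^*E'$, which grows with the strongest factor even when one is studying the weakest. In the symmetric matrix
$$
\begin{pmatrix}0&X\\X'&0\end{pmatrix},
$$
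the perturbation involves $E$ alone. We work with this matrix, one eigenvector at a time.

### 1.3 Contributions

The main step is Lemma 1. It compares the PC estimator with the infeasible least squares estimators $XB^0\Lambda^{-1}$ and $T^{-1}X'F^0$. For the $k$th column, the relative difference has order
$$
\Delta_k=\frac{N+T}{TN^{\alpha_k}}=N^{-\alpha_k}+\frac{N^{1-\alpha_k}}{T},
$$
which is the squared noise-to-signal ratio of that factor. The proof writes down an approximate eigenvector and computes its residual in one line.

Consistency is then immediate. For normality, we take the inner product of the expansion with one row or column of $X$, whose length has order $\sqrt N$ or $\sqrt T$. This gives the conditions $\sqrt N\Delta_r\to0$ for the factors and $\sqrt T\Delta_r\to0$ for the loadings, which are exactly those of JUY.

We obtain JUY's Theorems 1–3 and 4(i)–(ii) from a subset of their assumptions, with columnwise bounds that are sharper than theirs. Their Theorem 4(iii), on the common component, needs a joint central limit theorem and a nondegeneracy condition. Both are used in their proof but are missing from their statement. We prove that part under these two conditions, and Remark 2 shows that neither can be dropped.

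### 1.4 Relation to earlier work

The targets, rates and limit laws are those of JUY, who also observe in their simulation section that $(F^0,B^0)$ comes from the singular value decomposition (SVD) of $C^*$. For strong factors, Bai and Ng (2013) obtained fixed-target limits under (2). Barigozzi (2022) uses the Davis–Kahan theorem for consistency in the strong factor case and emphasizes the equivalence with infeasible least squares.

The closest earlier simplification is due to Bai and Ng (2020, 2023). We follow them in using the spectral norm of $E$ and both least squares identities for $(\hat F,\hat B)$. Their results are stated relative to data-dependent rotations. Fan, Yan and Zheng (2024) and Choi and Yuan (2025) reach weaker factors under additional assumptions, also after data-dependent alignment.

The linear algebra is classical. Lemma B.1 is a case of first-order perturbation theory (Kato, 1966), proved by the residual argument underlying Davis and Kahan (1970). Koltchinskii and Xia (2016) combine the symmetric matrix above with a first-order expansion of spectral projectors. Abbe, Fan, Wang and Zhong (2020) compare an eigenvector with one power iteration started at the truth. Kato's expansions have been applied to factor models by Onatski (2015) and Moon and Weidner (2017). Our contribution is to show that one elementary bound of this kind suffices for JUY's theorems.

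### 1.5 Organization and notation

Section 2 constructs the target and Section 3 lists the assumptions. Sections 4 and 5 treat consistency and asymptotic normality, Section 6 treats factor-augmented regression, and Section 7 concludes. All proofs are in the Supplementary Material.

The $k$th columns of $F^0$ and $B^0$ are $F_k^0$ and $B_k^0$, and their rows are $f_t^{0\prime}$ and $b_i^{0\prime}$. The same convention applies to the estimators. The $t$th rows of $X$ and $E$ are $x_t'$ and $e_t'$, and their $i$th columns are $x_{(i)}$ and $e_{(i)}$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $(u;v)$ for a stacked vector.

## 2 The Rotation Matrix

**Assumption 1.** $F^*$ and $B^*$ have rank $r$, and $\lambda_1,\dots,\lambda_r$ are distinct.

Take a reduced SVD $T^{-1/2}C^*=U\Lambda^{1/2}V'$ and define
$$
F^0=\sqrt T\,U,\qquad B^0=V\Lambda^{1/2}. \tag{3}
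$$

**Theorem 1** (JUY, Theorems 1 and 2). *Under Assumption 1, $(F^0,B^0)$ is the only factorization of $C^*$ satisfying (2), up to simultaneous column sign changes. In particular, it depends on $(F^*,B^*)$ only through $C^*$. There is a unique invertible $H$ with $F^0=F^*H$ and $B^0=B^*H'^{-1}$. Up to column signs,*
$$
H=P(P'SP)^{-1/2},
$$
*where $S=T^{-1}F^{*\prime}F^*$ and the $k$th column of $P$ is a unit eigenvector of $B^{*\prime}B^*S$ for $\lambda_k$.*

From now on the signs in (3) are fixed. As in JUY, the signs of the estimator are chosen so that $\hat F_k'F_k^0\ge0$.

## 3 Weak Factor Models

Throughout, $M$ is a constant that does not depend on $N,T,i,t$.

**Assumption 2** (Idiosyncratic errors).

(i) For all $t$ and $i$, $\sum_s|\mathbb E[e_{s,i}e_{t,i}]|\le M$ and $\sum_j|\mathbb E[e_{t,i}e_{t,j}]|\le M$.

(ii) $\|E\|^2=O_p(N+T)$.

**Assumption 3** (Signal strength). We have $\lambda_k=d_k^2N^{\alpha_k}$, where $0<\alpha_r\le\dots\le\alpha_1\le1$ are constants, $d_k>0$, and $d_k+d_k^{-1}=O_p(1)$. If $j\ne k$ and $\alpha_j=\alpha_k$, then $d_k^2/|d_k^2-d_j^2|=O_p(1)$.

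Put $\mathbf N=\operatorname{diag}(N^{\alpha_1},\dots,N^{\alpha_r})$.

**Assumption 4** (Factors and loadings). For all $t$ and $i$, the squared norm of each of the following has expectation at most $M$:

(i) $f_t^0$ and $b_i^0$;

(ii) $\mathbf N^{-1/2}B^{0\prime}e_t$;

(iii) $T^{-1/2}F^{0\prime}e_{(i)}$;

(iv) $T^{-1/2}\mathbf N^{-1/2}\sum_{s,j}b_j^0\,(e_{s,i}e_{s,j}-\mathbb E[e_{s,i}e_{s,j}])$;

(v) $(NT)^{-1/2}\sum_{s,j}f_s^0\,(e_{s,j}e_{t,j}-\mathbb E[e_{s,j}e_{t,j}])$;

(vi) $T^{-1/2}\mathbf N^{-1/2}B^{0\prime}E'F^0$.

Each of Assumptions 1–4 follows from the assumption with the same number in JUY.

**Remark 1.** We do not use JUY's Assumptions 2(v) and 2(vii). As printed, these two are incompatible. The first bounds
$$
(NT)^{-1}\sum_{t,s,i,j}|\operatorname{Cov}(e_{t,i}e_{t,j},e_{s,i}e_{s,j})|,
$$
and the second bounds the smallest eigenvalue $\mu$ of $\Sigma_e=\mathbb E[e_te_t']$ away from zero. However,
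$$
\sum_{i,j}\operatorname{Var}(e_{t,i}e_{t,j})\ge(\operatorname{tr}\Sigma_e)^2-\operatorname{tr}\Sigma_e^2\ge N(N-1)\mu^2,
$$
so the terms with $s=t$ already diverge. The intended divisor is presumably $N^2T$. Our results hold whichever reading is adopted.

## 4 Consistency

If $B^0$ were known, least squares would estimate $F_k^0$ by $F_k^0+EB_k^0/\lambda_k$. If $F^0$ were known, it would estimate $B_k^0$ by $B_k^0+E'F_k^0/T$. The next lemma says that PC does both, to first order. Note that $\Delta_k\to0$ if and only if $N^{1-\alpha_k}/T\to0$.

**Lemma 1.** *Suppose that Assumptions 1–4 hold and $\Delta_k\to0$ for a given $k$. Then $\hat\lambda_k/\lambda_k=1+O_p(\Delta_k)$, and*
$$
\big\|\hat F_k-F_k^0-EB_k^0/\lambda_k\big\|=O_p(\sqrt T\,\Delta_k), \tag{4}
$$
$$
\big\|\hat B_k-B_k^0-E'F_k^0/T\big\|=O_p(\sqrt{\lambda_k}\,\Delta_k). \tag{5}
$$

**Theorem 2** (JUY, Theorem 3, columnwise). *Suppose that Assumptions 1–4 hold and $N^{1-\alpha_k}/T\to0$. Then*

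(i) $T^{-1/2}\|\hat F_k-F_k^0\|=O_p\big(N^{1-\alpha_k}/T+N^{-\alpha_k/2}\big)$;

(ii) $N^{-1/2}\|\hat B_k-B_k^0\|=O_p\big(T^{-1/2}+N^{-(1+\alpha_k)/2}\big)$;

(iii) $(NT)^{-1/2}\|\hat C-C^*\|_{\mathrm F}=O_p\big(T^{-1/2}+N^{-1/2}\big)$.

If $N^{1-\alpha_r}/T\to0$, parts (i) and (ii) hold for every $k$. Summing over $k$ gives the same bounds for $T^{-1/2}\|\hat F-F^0\|_{\mathrm F}$ and $N^{-1/2}\|\hat B-B^0\|_{\mathrm F}$ with $\alpha_r$ in place of $\alpha_k$. This is JUY's statement.

## 5 Asymptotic Normality

Define
$$
\xi_t=\Lambda^{-1/2}B^{0\prime}e_t,\qquad \eta_i=T^{-1/2}F^{0\prime}e_{(i)}.
$$
Both are $O_p(1)$ by Assumptions 3 and 4.

**Lemma 2.** *Under the conditions of Lemma 1, for each $t$ and $i$,*
$$
\sqrt{\lambda_k}\,(\hat f_{t,k}-f^0_{t,k})=\xi_{t,k}+O_p(\sqrt N\Delta_k),\qquad
\sqrt T\,(\hat b_{i,k}-b^0_{i,k})=\eta_{i,k}+O_p(\sqrt T\Delta_k).
$$

The next assumption is JUY's Assumption 5.

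**Assumption 5** (CLT). For each $t$ and $i$, $\xi_t\overset{d}{\to}N(0,\Gamma_t)$ and $\eta_i\overset{d}{\to}N(0,\Phi_i)$, where $\Gamma_t$ and $\Phi_i$ are nonrandom and positive definite.

For the $(t,i)$ entry of the common component, put $\zeta=(\xi_t;\eta_i)$, $\Omega=\operatorname{diag}(\Gamma_t,\Phi_i)$, and
$$
s_{t,i}^2=b_i^{0\prime}\Lambda^{-1/2}\Gamma_t\Lambda^{-1/2}b_i^0+T^{-1}f_t^{0\prime}\Phi_if_t^0,
\qquad
a=s_{t,i}^{-1}\big(\Lambda^{-1/2}b_i^0;\ T^{-1/2}f_t^0\big).
$$
Then $a'\Omega a=1$ whenever $s_{t,i}>0$. The following assumption is used only for the common component.

**Assumption 6** (Common component).

(i) $T\lambda_rs_{t,i}^2\overset{p}{\to}\infty$.

(ii) $\zeta\overset{d}{\to}N(0,\Omega)$, and the two components of $(\zeta,a)$ are independent in every subsequential limit in distribution.

When $\Delta_r\to0$, part (i) holds as soon as $\|f_t^0\|+\|b_i^0\|$ is bounded away from zero in probability, because $\lambda_r$ and $T\lambda_r/\lambda_1$ diverge. Part (ii) is the joint form of Assumption 5. Its independence clause is automatic if the signal is nonrandom, or if the joint limit holds conditionally on the signal.

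**Theorem 3** (JUY, Theorem 4). *Suppose that Assumptions 1–5 hold.*

(i) *If $\alpha_r>1/2$ and $N^{3/2-\alpha_r}/T\to0$, then $\Lambda^{1/2}(\hat f_t-f_t^0)\overset{d}{\to}N(0,\Gamma_t)$.*

(ii) *If $N^{1-\alpha_r}/\sqrt T\to0$ and $\sqrt T/N^{\alpha_r}\to0$, then $\sqrt T(\hat b_i-b_i^0)\overset{d}{\to}N(0,\Phi_i)$.*

(iii) *If $\alpha_r>1/2$, $N^{3/2-\alpha_r}/T\to0$, $\sqrt T/N^{\alpha_r}\to0$, and Assumption 6(i) holds, then*
$$
(\hat c_{t,i}-c^*_{t,i})/s_{t,i}=a'\zeta+o_p(1). \tag{6}
$$
*Under Assumption 6(ii), this ratio converges in distribution to $N(0,1)$.*

By Lemma 2, the $k$th coordinate in (i) or (ii) needs the rate conditions only for $\alpha_k$. For example, if $N\asymp T$, the estimates of a factor with $\alpha_k>1/2$ and of its loadings are asymptotically normal even when $\alpha_r\le1/2$.

**Remark 2.** JUY's proof of (iii) discards the product of the factor and loading errors, and then adds the variances of two normal limits. Assumption 6 is what justifies these two steps. Some nondegeneracy is unavoidable, since $s_{t,i}=0$ when $f_t^0=b_i^0=0$. By (6), the normal limit holds if and only if it holds for $a'\zeta$. The marginal limits in Assumption 5 do not ensure this: Section A.7 gives an example in which the limit is $N(0,2)$.

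## 6 Factor-Augmented Regression

The same expansion covers the regression
$$
Y=F^0\gamma^0+W\beta+\epsilon=Z^0\delta^0+\epsilon,
$$
where $Z^0=(F^0,W)$, $\delta^0=(\gamma^0;\beta)$, and $W$ has a fixed number of observed columns. Let $\hat\delta$ be the least squares coefficient of $Y$ on $\hat Z=(\hat F,W)$.

**Assumption 7.** We have $\gamma^0=O_p(1)$ and $\|\epsilon\|^2=O_p(T)$. Further, $T^{-1}Z^{0\prime}Z^0\overset{p}{\to}\Sigma_z$, a positive definite matrix, and $T^{-1/2}Z^{0\prime}\epsilon\overset{d}{\to}N(0,\Sigma_{z\epsilon})$. Finally, $W'EB^0$ and $\epsilon'EB^0$ are $O_p(N+T)$.

These conditions follow from JUY's assumptions, apart from $\|\epsilon\|^2=O_p(T)$, which is implicit in the proof of their Lemma B.7.

**Theorem 4** (JUY, Theorem 5). *Suppose that Assumptions 1–4 and 7 hold. If $N^{1-\alpha_r}/\sqrt T\to0$ and $\sqrt T/N^{\alpha_r}\to0$, then*
$$
\sqrt T(\hat\delta-\delta^0)\overset{d}{\to}N(0,\Sigma_z^{-1}\Sigma_{z\epsilon}\Sigma_z^{-1}).
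$$

We do not revisit JUY's forecast intervals.

## 7 Conclusion

The PC estimator and the pseudo-true parameter are the leading singular triples of $X$ and $C^*$, suitably scaled. Comparing the triples one at a time removes the need for data-dependent rotations. It also shows that the rate conditions of the fixed-target theory come from a single remainder $\Delta_k$, multiplied by the length of a row or column of the data.

---

# Supplementary Material

Besides the SVD, the proofs of the theorems use two standard facts.

- *Weyl's inequality.* For symmetric $A$ and $G$, the $j$th largest eigenvalues of $A$ and $A+G$ differ by at most $\|G\|$.
- *The Eckart–Young–Mirsky theorem.* The truncated SVD $\hat C$ satisfies $\|X-\hat C\|\le\|X-C\|$ for every $C$ of rank at most $r$.

We write $\sigma_k=\lambda_k^{1/2}$ and $\hat\sigma_k=\hat\lambda_k^{1/2}$. The two lemmas of Section B do not depend on Section A.

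## A Proofs of the Main Results

### A.1 Proof of Theorem 1

If $FB'=C^*$ and (2) holds, then
$$
T^{-1/2}C^*=(T^{-1/2}F)\,(B'B)^{1/2}\,\{B(B'B)^{-1/2}\}'
$$
is a reduced SVD. The singular values are distinct, so $(F,B)$ equals (3) up to simultaneous column signs. Conversely, (3) satisfies (2).

The columns of $F^*$ and of $F^0$ are bases of the column space of $C^*$. Hence $F^0=F^*H$ for a unique invertible $H$. Cancelling $F^*$ in $F^*B^{*\prime}=F^*HB^{0\prime}$ gives $B^*=B^0H'$.

Since $H'SH=I_r$, we have $B^{*\prime}B^*S=H\Lambda H^{-1}$. Thus $H=PK$ for a diagonal matrix $K$, and $H'SH=I_r$ gives $K^2=(P'SP)^{-1}$. ∎

### A.2 Proof of Lemma 1

Let $u_j,v_j$ be the columns of $U,V$. Define
$$
A=\frac1{\sigma_k\sqrt T}\begin{pmatrix}0&C^*\\C^{*\prime}&0\end{pmatrix},\qquad
G=\frac1{\sigma_k\sqrt T}\begin{pmatrix}0&E\\E'&0\end{pmatrix},\qquad
q=\frac{(u_k;v_k)}{\sqrt2}.
$$
The nonzero eigenvalues of $A$ are $\pm\sigma_j/\sigma_k$. The $k$th largest is $1$, with eigenvector $q$. The projection onto the column space of $A$ is $\Pi=\operatorname{diag}(UU',VV')$. We check the two hypotheses of Lemma B.1.

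*The gap.* All other eigenvalues of $A$ are at distance at least
$$
g=\min\Big\{1,\ \min_{j\ne k}|\sigma_j/\sigma_k-1|\Big\}
$$
from $1$. If $\alpha_j\ne\alpha_k$, then $\sigma_j/\sigma_k$ tends in probability to $0$ or $\infty$. If $\alpha_j=\alpha_k$, then $|\sigma_j/\sigma_k-1|^{-1}=d_k(d_j+d_k)/|d_j^2-d_k^2|=O_p(1)$. Hence $1/g=O_p(1)$.

*The perturbation.* Assumption 2(ii) gives $\|G\|^2=\|E\|^2/(T\lambda_k)=O_p(\Delta_k)$. Assumptions 3 and 4(vi) give $U'EV=T^{-1/2}F^{0\prime}EB^0\Lambda^{-1/2}=O_p(1)$. Therefore
$$
\|\Pi Gq\|\le\frac{\|U'EV\|}{\sigma_k\sqrt T}=O_p\big((TN^{\alpha_k})^{-1/2}\big)=O_p(\Delta_k),
$$
where the last step uses $\sqrt{TN^{\alpha_k}}\le N+T$. Thus $\rho=\|G\|^2+\|\Pi Gq\|=O_p(\Delta_k)=o_p(1)$, and Lemma B.1 applies with probability tending to one.

On this event, the $k$th largest eigenvalue of $A+G$ is $\hat\sigma_k/\sigma_k$. The eigenvector in Lemma B.1 is $\hat q=\pm(\hat u_k;\hat v_k)/\sqrt2$, where $\hat u_k=\hat F_k/\sqrt T$ and $\hat v_k=\hat B_k/\hat\sigma_k$. The sign is plus: otherwise $\hat u_k'u_k\ge0$ would give $\|\hat q-q\|^2\ge\|\hat u_k+u_k\|^2/2\ge1$, contrary to the lemma. Consequently
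$$
\Big|\frac{\hat\sigma_k}{\sigma_k}-1\Big|
+\Big\|\hat u_k-u_k-\frac{Ev_k}{\sigma_k\sqrt T}\Big\|
+\Big\|\hat v_k-v_k-\frac{E'u_k}{\sigma_k\sqrt T}\Big\|=O_p(\Delta_k).
$$
The first term gives the claim about $\hat\lambda_k$. The second, multiplied by $\sqrt T$, gives (4). The third, multiplied by $\sigma_k$, gives (5), because $\|\hat B_k-\sigma_k\hat v_k\|=|\hat\sigma_k-\sigma_k|=O_p(\sigma_k\Delta_k)$. ∎

### A.3 Proof of Theorem 2

(i) By (4) and Lemma B.2(i), $T^{-1/2}\|\hat F_k-F_k^0\|=O_p(N^{-\alpha_k/2}+\Delta_k)$, which is the stated order.

(ii) By (5) and Lemma B.2(i), $N^{-1/2}\|\hat B_k-B_k^0\|=O_p(T^{-1/2}+N^{(\alpha_k-1)/2}\Delta_k)$. It remains to note that
$$
N^{(\alpha_k-1)/2}\Delta_k=N^{-(1+\alpha_k)/2}+T^{-1/2}(N^{1-\alpha_k}/T)^{1/2}.
$$

(iii) We use a familiar argument; see Barigozzi (2022, Remark 1). We have $\|\hat C-C^*\|\le\|\hat C-X\|+\|E\|\le2\|E\|$, and $\hat C-C^*$ has rank at most $2r$. Hence $\|\hat C-C^*\|_{\mathrm F}\le2\sqrt{2r}\,\|E\|=O_p(\sqrt{N+T})$. ∎

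### A.4 Proof of Lemma 2

*Loadings.* Let $m\in\mathbb R^T$ be any random vector with $\|m\|=O_p(\sqrt T)$ and $m'EB_k^0=O_p(N+T)$. By (4) and the Cauchy–Schwarz inequality,
$$
m'(\hat F_k-F_k^0)=m'EB_k^0/\lambda_k+O_p(T\Delta_k)=O_p(T\Delta_k). \tag{A.1}
$$
Lemma B.2 allows the choice $m=x_{(i)}$. Since $T\hat B_k=X'\hat F_k$ and $TB_k^0=(X-E)'F_k^0$,
$$
T(\hat b_{i,k}-b^0_{i,k})=e_{(i)}'F_k^0+x_{(i)}'(\hat F_k-F_k^0)=\sqrt T\,\eta_{i,k}+O_p(T\Delta_k).
$$
Divide by $\sqrt T$.

*Factors.* Since $\hat\lambda_k\hat F_k=X\hat B_k$ and $\lambda_kF_k^0=(X-E)B_k^0$,
$$
\hat\lambda_k(\hat f_{t,k}-f^0_{t,k})=\sigma_k\xi_{t,k}+x_t'(\hat B_k-B_k^0)-(\hat\lambda_k-\lambda_k)f^0_{t,k}.
$$
The last term is $O_p(\lambda_k\Delta_k)$. By (5) and Lemma B.2,
$$
x_t'(\hat B_k-B_k^0)=x_t'E'F_k^0/T+O_p(\sqrt N\sigma_k\Delta_k)=O_p(\lambda_k\Delta_k)+O_p(\sqrt N\sigma_k\Delta_k).
$$
As $\sigma_k=O_p(\sqrt N)$, all remainders are $O_p(\sqrt N\sigma_k\Delta_k)$. Multiply by $\sigma_k/\hat\lambda_k=\sigma_k^{-1}\{1+O_p(\Delta_k)\}$ and use $\xi_{t,k}=O_p(1)$. ∎

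### A.5 Proof of Theorem 3

We have $\Delta_k\le\Delta_r$ for all $k$, and
$$
\sqrt N\Delta_r=N^{1/2-\alpha_r}+\frac{N^{3/2-\alpha_r}}T,\qquad
\sqrt T\Delta_r=\frac{\sqrt T}{N^{\alpha_r}}+\frac{N^{1-\alpha_r}}{\sqrt T}.
$$
These tend to zero under the conditions of (i) and (ii), respectively. Both parts therefore follow from Lemma 2 and Assumption 5.

Under the conditions of (iii), both quantities tend to zero, because $(N^{1-\alpha_r}/\sqrt T)^2=N^{1/2-\alpha_r}\cdot N^{3/2-\alpha_r}/T$. Expand
$$
\hat c_{t,i}-c^*_{t,i}=b_i^{0\prime}(\hat f_t-f_t^0)+f_t^{0\prime}(\hat b_i-b_i^0)+(\hat b_i-b_i^0)'(\hat f_t-f_t^0).
$$
By Lemma 2, the first two terms sum to $s_{t,i}\,a'\{\zeta+o_p(1)\}$. The third is $O_p((T\lambda_r)^{-1/2})$, which is $o_p(s_{t,i})$ by Assumption 6(i). The vector $a$ is bounded because $a'\Omega a=1$, so (6) follows.

The pair $(\zeta,a)$ is tight. Under Assumption 6(ii), any subsequential limit $(\zeta_\infty,a_\infty)$ has independent components, with $\zeta_\infty\sim N(0,\Omega)$ and $a_\infty'\Omega a_\infty=1$. Conditionally on $a_\infty$, the variable $a_\infty'\zeta_\infty$ is $N(0,1)$. Hence $a'\zeta\overset{d}{\to}N(0,1)$. ∎

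### A.6 Proof of Theorem 4

The rate conditions say that $\sqrt T\Delta_r\to0$. Put $R=\hat F-F^0$. By Assumptions 4(vi) and 7, equation (A.1) applies to $\epsilon$ and to every column of $Z^0$. Theorem 2(i) gives $\|R\|_{\mathrm F}^2=O_p(T\Delta_r)$. Thus $\epsilon'R$, $Z^{0\prime}R$ and $R'R$ are all $O_p(T\Delta_r)=o_p(\sqrt T)$. Since $Y=\hat Z\delta^0+\epsilon-R\gamma^0$,
$$
\sqrt T(\hat\delta-\delta^0)=(T^{-1}\hat Z'\hat Z)^{-1}T^{-1/2}\hat Z'(\epsilon-R\gamma^0)=\Sigma_z^{-1}T^{-1/2}Z^{0\prime}\epsilon+o_p(1).
$$
Assumption 7 gives the limit. ∎

### A.7 The example in Remark 2

Let $r=1$ and $N=T$, and let all entries of $F^0$ and $B^0$ equal one, so that $\lambda_1=N$. Let $E$ be symmetric, with independent $N(0,1)$ entries on and above the diagonal.

Every row and column of $E$ is $N(0,I_N)$. This gives Assumptions 2(i), 4(ii), 4(iii) and 5, with $\Gamma_t=\Phi_i=1$. Also $\|E\|=O_p(\sqrt N)$ (Vershynin, 2018, Corollary 4.4.8). Each sum in Assumption 4(iv)–(v) consists of $N^2$ uncorrelated terms of variance at most $2$. The sum of all entries of $E$ has variance at most $2N^2$, which gives Assumption 4(vi).

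Thus Assumptions 1–5 hold. So do JUY's Assumptions 1–5 with the divisor $N^2T$ of Remark 1, since the covariances there vanish for $s\ne t$.

For $t=i=1$ we have $s_{1,1}^2=2/N$, so Assumption 6(i) and the rate conditions hold. Symmetry of $E$ gives $\xi_1=\eta_1$. By (6),
$$
(\hat c_{1,1}-c^*_{1,1})/s_{1,1}=\sqrt2\,\xi_1+o_p(1)\overset{d}{\to}N(0,2).
$$

## B Related Lemmas and their Proofs

**Lemma B.1.** *Let $A$ and $G$ be real symmetric matrices. Suppose that the $k$th largest eigenvalue of $A$ is $1$, with unit eigenvector $q$, and that all other eigenvalues are at distance at least $g\in(0,1]$ from $1$. Let $\Pi$ be the orthogonal projection onto the column space of $A$, and suppose that*
$$
\rho:=\|G\|^2+\|\Pi Gq\|\le g^2/16.
$$
*Then the $k$th largest eigenvalue $\hat\theta$ of $A+G$ is simple and has a unit eigenvector $\hat q$ such that*
$$
|\hat\theta-1|\le2\rho,\qquad \|\hat q-q-Gq\|\le6\rho/g,\qquad \|\hat q-q\|<1.
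$$

*Proof.* Put $\tilde q=q+(I-\Pi)Gq$. Since $Aq=q$ and $A(I-\Pi)=0$,
$$
(A+G)\tilde q-\tilde q=\Pi Gq+G(I-\Pi)Gq. \tag{B.1}
$$
The right side has norm at most $\rho$. Since $q=\Pi q$ is orthogonal to $(I-\Pi)Gq$, we also have $1\le\|\tilde q\|\le1+\rho/2$.

By Weyl's inequality and $\|G\|\le g/4$, the eigenvalue $\hat\theta$ is within $g/4$ of $1$. All other eigenvalues of $A+G$ are at distance at least $3g/4$ from $1$, so $\hat\theta$ is simple.

Write $\tilde q=\kappa\hat q+w$ with $w\perp\hat q$, choosing the sign of $\hat q$ so that $\kappa\ge0$. Expanding the left side of (B.1) in an eigenbasis of $A+G$ gives
$$
\kappa^2(\hat\theta-1)^2+(3g/4)^2\|w\|^2\le\rho^2.
$$
Hence $\|w\|\le2\rho/g$ and $|\kappa-1|\le\|w\|+\rho/2\le3\rho/g<1/2$. It follows that $|\hat\theta-1|\le2\rho$. Finally,
$$
\hat q-q-Gq=(1-\kappa)\hat q-w-\Pi Gq
$$
has norm at most $6\rho/g$, and therefore $\|\hat q-q\|\le g/4+6g/16<1$. ∎

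**Lemma B.2.** *Under Assumptions 1–4, for each $k$, $t$ and $i$:*

(i) $\|EB_k^0\|=O_p(\sqrt{TN^{\alpha_k}})$ *and* $\|E'F_k^0\|=O_p(\sqrt{NT})$;

(ii) $\|x_t\|=O_p(\sqrt N)$ *and* $\|x_{(i)}\|=O_p(\sqrt T)$;

(iii) $x_t'E'F_k^0$ *and* $x_{(i)}'EB_k^0$ *are* $O_p(N+T)$.

*Proof.* (i) Sum Assumption 4(ii) over $t$ and Assumption 4(iii) over $i$, and apply Markov's inequality.

(ii) We have $x_t=B^0f_t^0+e_t$ and $x_{(i)}=F^0b_i^0+e_{(i)}$. Here $\|B^0\|^2=\lambda_1=O_p(N)$ and $\|F^0\|^2=T$. Moreover, $f_t^0$ and $b_i^0$ are $O_p(1)$, and $\mathbb E[e_{t,i}^2]\le M$ by Assumption 2(i).

(iii) Use the same decompositions. The signal parts $f_t^{0\prime}B^{0\prime}E'F_k^0$ and $b_i^{0\prime}F^{0\prime}EB_k^0$ are $O_p(\sqrt{NT})$ by Assumption 4(vi). The noise parts are
$$
\sum_{s,j}f^0_{s,k}\,e_{s,j}e_{t,j}\qquad\text{and}\qquad\sum_{s,j}b^0_{j,k}\,e_{s,i}e_{s,j}.
$$
Replacing each product of errors by its mean changes these sums by $O_p(\sqrt{NT})$, by Assumptions 4(v) and 4(iv). By Assumptions 2(i) and 4(i), the resulting sums have expected absolute values at most $M^{3/2}N$ and $M^{3/2}T$. Since $\sqrt{NT}\le N+T$, the claim follows. ∎
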